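\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sl}{\mathcal{S}}
\allowdisplaybreaks

\title{Approximation Schemes and Improved Guarantees\\ for Parallel Hiring Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the parallel hiring problem, a firm has $T$ rounds in which to fill $k$ positions. In each round it may send one offer per open position, to applicants with known values and acceptance probabilities. The best known approximation ratio is $1-\frac1e$, due to Epstein and Ma (Operations Research, 2024). This holds both for identical positions, as in the original model of Purohit, Gollapudi, and Raghavan (ICML 2019), and for heterogeneous ones.

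We determine, for each of these two models, whether it admits an approximation scheme, and improve on $1-\frac1e$ in both. All guarantees are against the optimal adaptive policy, with no extra rounds or positions.
\begin{itemize}
\item \emph{Identical positions}: We give an efficient polynomial-time approximation scheme for arbitrary $k$ and $T$. It extends to any fixed number of position types.
\item \emph{Heterogeneous positions}: We give a polynomial-time $0.636$-approximation. No policy based on fixed, disjoint offer lists can guarantee this ratio.
\item \emph{Hardness}: The heterogeneous problem is APX-hard, already with two rounds.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

A firm with several vacancies and a deadline rarely waits for one applicant to reply before approaching the next. It usually keeps one offer outstanding for every vacancy, which is as fast as it can go without risking too many hires. Under this practice, an open position is both a place for a future employee and a means of sending offers. Filling it early with a safe applicant secures some value, but leaves fewer chances to approach strong applicants who are unlikely to accept.

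The parallel hiring problem, also called parallel offering, captures this trade-off. It was introduced by \citet{PGR19} and extended to heterogeneous positions by \citet{EM24}. We study how closely its optimal policy can be approached in polynomial time. Section~\ref{sec:model} defines the model, and Section~\ref{sec:known} reviews what is known about it. Our results are stated in Section~\ref{sec:results}, and Section~\ref{sec:related} discusses the earlier techniques that we use.

\subsection{Model description}\label{sec:model}

There are $n$ applicants, $k$ positions, and $T$ rounds. If applicant $i$ is offered position $j$, she accepts with probability $p_{ij}$, in which case the position is filled and the firm gains $v_{ij}\ge0$. These numbers are rational and are listed in the input. The responses $X_{ij}\sim\mathrm{Bernoulli}(p_{ij})$ are independent.

\paragraph{System dynamics.} In each round, the firm chooses a matching between the open positions and the applicants who have not yet received an offer. It sends these offers simultaneously and sees all replies before the next round. Acceptances are binding. Note that each applicant receives at most one offer in total.

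\paragraph{Policies and objective.} A policy chooses each matching based on the history, possibly at random. Its reward is the expected total value of its hires, and $\opt$ is the largest reward of any policy. By backward induction, some deterministic policy is optimal. Since rounds without offers can be skipped, we assume $T\le n$. A \emph{$c$-approximation} is an algorithm that produces a policy with reward at least $c\cdot\opt$. Running times cover both producing and executing the policy.

\paragraph{Position types.} Positions $j$ and $j'$ have the same \emph{type} if $(p_{ij},v_{ij})=(p_{ij'},v_{ij'})$ for all $i$. We write $h$ for the number of types, and $k_a$ for the number of positions of type $a$. Identical positions correspond to $h=1$.

\subsection{Existing results and open questions}\label{sec:known}

\paragraph{Constant factors.} \citet{PGR19} obtained a $\frac18$-approximation for identical positions. \citet{EM24} improved the ratio to $1-\frac1e$, even for heterogeneous positions. Their policy rounds a linear program to disjoint lists, one per position, and each position goes down its list until it is filled.

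Such policies cannot guarantee more. Take $p_{ij}=p$, $v_{ij}=1$, and $n=T=k/p$. By concavity, disjoint lists earn at most $k(1-(1-p)^{1/p})$, whereas $\opt=\Ex[\min\{k,\mathrm{Bin}(n,p)\}]$. The ratio tends to $1-\frac1e$ as $p\to0$ and $k\to\infty$.

\paragraph{The sequential model.} More is known when positions are identical and only one offer may be sent per round. There, \citet{EM24} obtained a ratio that tends to $1$ with $k$, and \citet{SS26} gave a polynomial-time approximation scheme. These results rely on a fixed budget of offers. In the parallel model, every acceptance reduces the number of offers available in all later rounds.

\paragraph{Open questions.} To our knowledge, $1-\frac1e$ has not been improved in either parallel model, and \citet{EM24} note that no hardness result was known. This leaves three questions.
\begin{enumerate}
\item \emph{Is there an approximation scheme for identical positions?}
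\item \emph{Can $1-\frac1e$ be beaten for heterogeneous positions?}
\item \emph{Does heterogeneity rule out an approximation scheme?}
\end{enumerate}

\subsection{Main contributions and technical highlights}\label{sec:results}

The answer to all three questions is yes. Below, $|I|$ is the length of the input.

\paragraph{Approximation scheme.} Our main result is a scheme whose polynomial degree depends on neither the accuracy nor the number of types.

\begin{theorem}\label{thm:eptas}
For every $\eps>0$, parallel hiring with $h$ position types has a $(1-\eps)$-approximation that runs in time $2^{2^{\tilde O(h^2/\eps^3)}}\cdot|I|^{O(1)}$.
\end{theorem}

For types with many positions, concentration lets us impose capacities only in expectation. Each remaining position receives an exponential clock that determines when it is filled. The fractional parts of these clocks are independent of their integer parts. Once the fractional parts are fixed, the optimal policy collapses to a tree of blocks whose size depends only on $h$ and $\eps$ (Section~\ref{sec:skeletons}). We enumerate such trees, assign applicants to them by linear programming, and run the result against the true responses (Section~\ref{sec:scheme}).

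\paragraph{Going beyond $1-\frac1e$.} With no restriction on the types, we prove the following in Section~\ref{sec:general}. Recall that $1-\frac1e<0.6322$.

\begin{theorem}\label{thm:general}
Parallel hiring has a polynomial-time $0.636$-approximation.
\end{theorem}

The list policy attains its worst ratio only on positions that the relaxation fills almost surely. We show that a fractional solution can be compressed into about five sixths of the horizon at little cost. The remaining rounds let open positions approach applicants whom other positions never reached.

\paragraph{Hardness of approximation.} Section~\ref{sec:hard} shows that Theorem~\ref{thm:eptas} needs some restriction on the types.

\begin{theorem}\label{thm:hard}
There is a constant $c<1$ such that approximating $\opt$ within factor $c$ is NP-hard, even for $T=2$. Moreover, there is no polynomial-time $c$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
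\end{theorem}

We do not determine the best constant for heterogeneous positions.

\subsection{Related work}\label{sec:related}

\paragraph{Block policies.} Shrinking a decision tree by merging its nodes into blocks goes back to \citet{BGK11}, and was developed by \citet{FLX18} and \citet{SS21}. Closest to our setting is the work of \citet{SS26}. As they do, we cut runs of rejections into blocks, isolate offers with a large acceptance probability, and treat few and many positions differently. Here the two regimes coexist and compete for the same applicants. Exponential thresholds are a standard way to represent random successes; see \citet{CDF08}. Our use of hashing is a form of color coding \citep{AYZ95}.

\paragraph{Stochastic matching.} Parallel hiring is a relative of stochastic matching in rounds \citep{BGL12}. The relaxation in Section~\ref{sec:general} is a configuration program of the kind used by \citet{BM23}, and the passage from marginals to random orders follows \citet{GKS19}. We also use the rounding methods of \citet{GKPS06} and \citet{ST93}. \citet{DF23} used a second pass over unused edges to beat $1-\frac1e$ in query-commit matching, which has no deadline and allows repeated probes of a vertex. Our hardness proof follows a known pattern, in which a first stage fixes a truth assignment and rare second-stage events test the clauses; see \citet{PSW25} and the references there.

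\section{Technical Background}

This section records two simple tools. Through the end of Section~\ref{sec:scheme}, we fix $\eps\le\frac1{10}$ with $\frac1\eps$ an integer.

\subsection{Expected rewards and early halting}

Let $r_{ij}=p_{ij}v_{ij}$. The decision to offer $j$ to $i$ is independent of $X_{ij}$. Hence the reward of a policy equals the expected sum of $r_{ij}$ over the offers that it sends. We call this sum the \emph{credit} of a run.

The continuation of a policy from any history can be imitated from the initial state, so its expected future credit is at most $\opt$. This gives the next observation.

\begin{observation}\label{obs:halt}
Suppose that an optimal policy is halted between rounds, by a rule that has no information about the responses to unsent offers. If the rule fires with probability at most $q$, the expected credit is at least $(1-q)\cdot\opt$.
\end{observation}

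\subsection{Clock representation}

The \emph{hazard} of a pair $(i,j)$ is the number $\lambda_{ij}\in[0,\infty]$ with $(1-\eps)^{\lambda_{ij}}=1-p_{ij}$. A \emph{clock} for position $j$ is a random variable $E_j$ with $\Pr[E_j>x]=(1-\eps)^x$ for $x\ge0$. Different clocks are independent.

Let $H_j$ be the total hazard of the offers sent so far for $j$. Declare an offer of the open position $j$ to applicant $i$ accepted when $E_j\le H_j+\lambda_{ij}$. By memorylessness, this reproduces the law of the hiring process. Position $j$ is open exactly when $E_j>H_j$.

Write $G_j=\lfloor E_j\rfloor$ and $U_j=E_j-G_j$. The density of $E_j$ at $g+u$ is proportional to $(1-\eps)^g(1-\eps)^u$, so $G_j$ and $U_j$ are independent.

\section{Skeletons of Hiring Policies}\label{sec:skeletons}

A skeleton describes the timing and branching of a policy, without saying who receives the offers. In this section, we show that a skeleton of bounded size can carry nearly all of the optimal reward.

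\paragraph{Outline.} Section~\ref{sec:defs} defines skeletons, and Section~\ref{sec:lp} attaches a linear program to each of them. Sections~\ref{sec:transform} and~\ref{sec:feasible} prove that one of these programs has value close to $\opt$.

\subsection{Definitions and notation}\label{sec:defs}

Type $a$ is \emph{abundant} if $k_a\ge h/\eps^3$. The positions of all other types are \emph{scarce}, and they form the set $J$. We use clocks for scarce positions. For an abundant type $a$, we use a single response $X_{ia}$ per applicant. Set
\[
B=\frac{h^2}{\eps^3},\qquad M=1+\Big\lceil\frac1\eps\ln\frac B\eps\Big\rceil,\qquad \theta=\frac1{M^2},\qquad N=\frac{2(2BM^3+1)(M+1)^B}{\eps^2},\qquad W=\frac{NB}\eps .
\]
Then $|J|\le B$, $B(1-\eps)^{M-1}\le\eps$, and $N=2^{\tilde O(h^2/\eps^3)}$. We also compute rational numbers $\hat\lambda_{ij}\ge0$ with
\begin{equation}\label{eq:hat}
\min\{\lambda_{ij},M+2\}-\tfrac1n\ \le\ \hat\lambda_{ij}\ \le\ \min\{\lambda_{ij},M+2\}.
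\end{equation}
Finally, fix a family of $O(n^2)$ hash functions from $[n]$ to $W$ \emph{buckets}, such that any two applicants collide under at most a $1/W$ fraction of the functions \citep{CW79}.

\paragraph{Skeletons.} A skeleton $\K$ consists of one of these hash functions and a rooted tree with at most $N$ nodes, labeled as follows.
\begin{itemize}
\item \emph{Lengths}: Each node $u$ is either \emph{short}, with $L_u=1$, or \emph{long}, with a length $L_u\ge1/\eps^2$ of the form $\lceil(1+\eps)^q\rceil$ for an integer $q$. The lengths on each root-to-leaf path sum to at most $T$.
\item \emph{Levels}: Node $u$ has a \emph{live set} $O_u\subseteq J$. Each $j\in O_u$ has an entry level $\ell_{uj}\in\{0,\dots,M-1\}$ and an exit level $\ell^+_{uj}\in\{\ell_{uj},\dots,M\}$. The root has live set $J$ and entry levels $0$. The children of $u$ have distinct live sets, all contained in $O_u$. Each child $w$ satisfies $\ell_{wj}=\ell^+_{uj}$ for $j\in O_w$.
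\item \emph{Reserves}: If $u$ is short, each $j\in O_u$ has a \emph{reserve} $c_{uj}\in\{0,\theta,2\theta,\dots,M+2\}$ and may \emph{name} one bucket. If $u$ is long, $c_{uj}=0$.
\end{itemize}

\paragraph{The walk.} The clocks define a walk that starts at the root. From $u$, it moves to the child whose live set is $\{j\in O_u:G_j\ge\ell^+_{uj}\}$, and it stops if there is no such child. The event that the walk reaches $w$ restricts each $G_j$ to an interval, and this interval is $[\ell_{wj},\infty)$ for $j\in O_w$. The probability $\pi_w$ of this event is therefore rational and easy to compute.

\subsection{The linear program of a skeleton}\label{sec:lp}

\paragraph{Slots and groups.} Node $u$ has a \emph{scarce slot} $(u,j)$ for each $j\in O_u$. It also has an \emph{abundant slot} $(u,t,a)$ for each $t\in[L_u]$ and each abundant type $a$. For a slot $\sigma$, the symbols $p_{i\sigma}$, $r_{i\sigma}$, $c_\sigma$, $L_\sigma$, and $\pi_\sigma$ refer to its position or type and to its node. Every named bucket forms a \emph{group} of applicants, and every other applicant is a group by herself.

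All applicants are \emph{eligible} for abundant slots. Applicant $i$ is eligible for $\sigma=(u,j)$ if $\hat\lambda_{ij}\le c_\sigma+\theta$ and, when $u$ is short, $\sigma$ names her bucket. Her \emph{excess} in this slot is $e_{i\sigma}=(\hat\lambda_{ij}-c_\sigma)^+\le\theta$.

For abundant slots of the same type, $\sigma'\prec\sigma$ means that $\sigma'$ comes earlier on the path from the root to $\sigma$. For nodes, $u\preceq w$ means that $u$ is $w$ or an ancestor of $w$. In that case, for $j\in O_w$, let $\Sl_j(u,w)$ be the set of slots of $j$ on the path from $u$ to $w$. Both ends are included, except that $(w,j)$ is left out when $w$ is short.

\paragraph{The program.} The program $\LP(\K)$ has a variable $z_{i\sigma}\ge0$ for every eligible pair. It maximizes $\sum_{i,\sigma}\pi_\sigma r_{i\sigma}z_{i\sigma}$ subject to
\begin{align}
\sum_{i\in\Gamma}\sum_{\sigma\text{ on }P}z_{i\sigma}&\le1 &&\text{for all groups $\Gamma$ and root-to-leaf paths $P$},\label{c:group}\\
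\sum_iz_{i\sigma}&\le L_\sigma &&\text{for all scarce slots }\sigma,\label{c:len}\\
\sum_{\sigma\in\Sl_j(u,w)}\Big(c_\sigma+\sum_ie_{i\sigma}z_{i\sigma}\Big)&\le\ell_{wj}-\ell_{uj}+1 &&\text{for all $u\preceq w$ and $j\in O_w$},\label{c:haz}\\
\sum_iz_{i\sigma}+\sum_{\sigma'\prec\sigma}\sum_ip_{i\sigma'}z_{i\sigma'}&\le(1+\eps)k_a &&\text{for all abundant slots $\sigma$ of type $a$}.\label{c:abund}
\end{align}

\begin{theorem}\label{thm:skeleton}
For some skeleton $\K$, the program $\LP(\K)$ has a feasible solution of value at least $(1-4\eps)\cdot\opt$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:skeleton}: Policy transformation}\label{sec:transform}

Run a deterministic optimal policy. At any time, the \emph{level} of $j\in J$ is $\ell_j=\lfloor H_j-U_j\rfloor+1$, or $\infty$ if $H_j=\infty$. Position $j$ is open exactly when $G_j\ge\ell_j$. In that case,
\begin{equation}\label{eq:level}
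\ell_j-1+U_j\ \le\ H_j\ <\ \ell_j+U_j .
\end{equation}

\paragraph{Halting.} We halt the policy at the start of a round if one of the following holds:
\begin{enumerate}
\item[(a)] $\min\{G_j,\ell_j\}\ge M$ for some $j\in J$.
\item[(b)] For some abundant type $a$, the sum of $p_{ia}$ over its past offers exceeds its number of hires by more than $\eps k_a$.
\end{enumerate}
Appendix~\ref{app:halt} shows that these rules cost little.

\begin{lemma}\label{lem:halt}
The halted policy has expected credit at least $(1-2\eps)\cdot\opt$.
\end{lemma}

\paragraph{Fixing the fractional parts.} By averaging, we can fix all $U_j\in(0,1)$ and all abundant responses $X_{ia}$ so that the conditional expected credit is still at least $(1-2\eps)\cdot\opt$. By independence, the law of $(G_j)_{j\in J}$ is unchanged. All levels start at $0$, and a scarce position can be filled only in a round that raises its level. Between such rounds, the run is now deterministic.

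\paragraph{Forming blocks.} Call a round \emph{critical} if it raises some level or contains a scarce offer of hazard at least $\theta$. This is determined by the history before the round. By rule~(a), every offer for $j\in J$ is made while $\ell_j\le M-1$, and hence while $H_j<M$. So $j$ accounts for at most $M$ level increases and at most $M/\theta=M^3$ offers of hazard at least $\theta$. A run therefore has at most $2BM^3$ critical rounds.

Each maximal stretch of non-critical rounds becomes a long block if it has at least $2/\eps^2$ rounds. Every other round becomes a short block. A run then has at most $(2BM^3+1)\cdot2/\eps^2$ blocks.

\paragraph{Constructing the tree.} Create one node for each history at which a block starts, with the preceding block as its parent. The history determines the whole block. The live set consists of the scarce positions that are open at its start. Entry levels are the levels at its start, and exit levels are the levels at its end, capped at $M$.

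We claim that the walk visits exactly the blocks of the run. Consider a position $j\in O_u$ at the end of block $u$.
\begin{itemize}
\item If its level is below $M$, it stays open exactly when $G_j\ge\ell^+_{uj}$.
\item If its level is at least $M$ and $G_j<M$, it has been filled, and it leaves the live set of the walk.
\item If its level is at least $M$ and $G_j\ge M$, rule~(a) halts the run. The walk stops too, since no child of $u$ has $j$ in its live set.
\end{itemize}
The set of positions that stay open determines the next history, which proves the claim. In particular, the sequence of blocks depends only on $(\min\{G_j,M\})_{j\in J}$, so the tree has at most $N$ nodes. Give each offer in block $u$ the \emph{weight} $\pi_ur_{ij}$. The total weight equals the conditional expected credit.

\subsection{Proof of Theorem~\ref{thm:skeleton}: Analysis}\label{sec:feasible}

\paragraph{Rounding lengths.} For a long block of length $L\ge2/\eps^2$, take the largest power $(1+\eps)^q\le L$. Then $L'=\lceil(1+\eps)^q\rceil$ is an admissible length in $[(1-\eps)L,L]$. We keep the $L'$ rounds of largest weight, in their original order. All live sets and level labels stay unchanged, and so do the probabilities $\pi_u$. At most an $\eps$ fraction of the weight is lost.

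\paragraph{Choosing the hash function.} Call an applicant \emph{pinned} if she receives a scarce offer in some short block. There are at most $NB$ such applicants. We delete every applicant who shares a bucket with a pinned applicant other than herself, together with all her offers. Under a random hash function, each applicant is deleted with probability at most $NB/W=\eps$. Hence some function loses at most an $\eps$ fraction of the weight, and we choose it.

If a short slot $(u,j)$ still holds an offer, say to applicant $i$, it names the bucket of $i$ and has reserve $\theta\lfloor\hat\lambda_{ij}/\theta\rfloor$. Any other short slot names no bucket and has reserve $0$. This completes the skeleton. Let $z$ be the indicator vector of the remaining offers. All of them are eligible, because scarce offers in long blocks have hazard below $\theta$. The value of $z$ is at least $(1-2\eps)(1-\eps)^2\opt\ge(1-4\eps)\opt$.

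\paragraph{Feasibility.} Each group has at most one undeleted applicant, and she receives at most one offer per run. This gives~\eqref{c:group}. Constraint~\eqref{c:len} holds because a position makes at most one offer per round.

The left side of~\eqref{c:haz} is at most the increase in $H_j$, in the original run, from the start of $u$ to a later moment. That moment is the start of $w$ if $w$ is short, and the end of $w$ if $w$ is long. In both cases $j$ is then open with level $\ell_{wj}$. By~\eqref{eq:level}, the increase is below $\ell_{wj}-\ell_{uj}+1$.

Finally, the number of type-$a$ offers in a round is at most $k_a$ minus the number of earlier type-$a$ hires. Since rule~(b) has not fired, \eqref{c:abund} held before we removed any offers. Removing offers preserves it. \qed

\section{Approximation Scheme for Few Position Types}\label{sec:scheme}

We now prove Theorem~\ref{thm:eptas}. The algorithm finds the best skeleton by enumeration and then converts its fractional solution into a policy.

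\subsection{Step 1: Enumerating skeletons}

There are $O((1+\ln T)/\eps)$ admissible lengths per node. The tree and all its other labels can be chosen in $2^{N^{O(1)}}$ ways. Since $(1+\ln T)^N\le N!\cdot e^{1+\ln T}=N!\cdot eT$, there are at most $2^{N^{O(1)}}\cdot Tn^2$ skeletons. Each program has size polynomial in $N$ and $|I|$. We solve them all, and keep a feasible pair $(\K,z)$ of maximum value.

\subsection{Step 2: Constructing a policy}

\paragraph{Proposals.} For each group $\Gamma$, we assign an interval of length $z_{i\sigma}$ to every pair $(i,\sigma)$ with $i\in\Gamma$. The intervals of a node are placed consecutively, starting where those of its parent end, and starting at $0$ for the root. By~\eqref{c:group}, they all lie in $[0,1)$.

Each group independently draws a uniform point in $[0,1)$ and \emph{proposes} the pairs whose intervals contain it. Let $Z_{i\sigma}$ indicate that $(i,\sigma)$ is proposed. Then $\Ex[Z_{i\sigma}]=z_{i\sigma}$, and a group makes at most one proposal on each root-to-leaf path. In particular, a short scarce slot receives at most one proposal.

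\paragraph{Sending offers.} The policy follows the walk and spends $L_u$ rounds at node $u$. It keeps a counter $C_j$ for each $j\in J$, initially $0$.
\begin{itemize}
\item \emph{Scarce slot $(u,j)$}: If there are more than $L_u$ proposals, retain a uniformly random set of $L_u$ of them. Otherwise, retain them all. Process the retained applicants one per round. Applicant $i$ receives an offer if $E_j>C_j$, and she accepts it if $E_j\le C_j+\lambda_{ij}$. Whether or not the offer is sent, add $\lambda_{ij}$ to $C_j$. On leaving $u$, raise $C_j$ to $\max\{C_j,\ell^+_{uj}\}$.
\item \emph{Abundant slot $(u,t,a)$}: Retain each proposal independently with probability $1-2\eps$. In round $t$ of the node, send all retained offers if enough positions of type $a$ are open. Otherwise, send none.
\end{itemize}

\paragraph{Implementing the clocks.} The firm does not see the clocks, but it can generate what it needs of them. Say that clock $j$ \emph{rings} when $C_j$ reaches or passes $E_j$. For an offer that is sent, the clock rings exactly when the applicant accepts, which has the correct probability $p_{ij}$. When the counter is raised from $C$ to $C'$ on leaving a node, and the clock has not yet rung, the firm makes it ring with probability $1-(1-\eps)^{C'-C}$.

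Once the clock rings in an interval $(C,C']$, the firm samples $\min\{G_j,M\}$ conditional on $E_j\in(C,C']$, and sends no more offers for $j$. If the clock has not rung by the end of $u$, then $E_j>C_j\ge\ell^+_{uj}$. Either way, the firm knows whether $G_j\ge\ell^+_{uj}$, so it can take the next step of the walk. All these probabilities are rational, since $(1-\eps)^{C_j}$ is a product of factors $1-\eps$ and $1-p_{ij}$.

The policy uses at most $T$ rounds, offers only open positions, and approaches nobody twice. It is therefore feasible.

\subsection{Analysis: Approximation guarantee}

\begin{lemma}\label{lem:sent}
Condition on the walk reaching the node of $\sigma$ and on $(i,\sigma)$ being proposed. Then this offer is sent with probability at least $1-5\eps$.
\end{lemma}

The walk depends only on the clocks, which are independent of the proposals. Hence the lemma and Theorem~\ref{thm:skeleton} give a reward of at least
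\[
(1-5\eps)\sum_{i,\sigma}\pi_\sigma r_{i\sigma}z_{i\sigma}\ \ge\ (1-9\eps)\cdot\opt .
\]
Rescaling $\eps$ yields Theorem~\ref{thm:eptas}.

It remains to prove the lemma. Let $\Gamma$ be the group of $i$. It makes no other proposal on the path to $\sigma$. The conditioning does not affect the proposals of the other groups, the retention coins, or the abundant responses.

\paragraph{Abundant slots.} Let $\sigma$ have type $a$. Let $Y$ count the other groups that have either a retained proposal in $\sigma$, or a retained proposal $(i',\sigma')$ with $\sigma'\prec\sigma$ and $X_{i'a}=1$. If our proposal is retained and $Y\le k_a-1$, it is sent.

The variable $Y$ is a sum of independent indicators. By~\eqref{c:abund}, its mean is at most $(1-2\eps)(1+\eps)k_a\le(1-\eps)k_a$. Chebyshev's inequality gives $\Pr[Y\ge k_a]\le1/(\eps^2k_a)\le\eps$. The offer thus goes unsent with probability at most $3\eps$.

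\paragraph{Scarce slots: retention.} Let $\sigma=(w,j)$. If $w$ is short, our proposal is always retained. If $w$ is long, let $Y$ count the other proposals in $\sigma$. By~\eqref{c:len}, its mean and variance are at most $L_w$. Our proposal is dropped with probability
\[
\Ex\Big[\frac{(Y+1-L_w)^+}{Y+1}\Big]\ \le\ \frac{1+\sqrt{L_w}}{L_w}\ \le\ 2\eps .
\]

\paragraph{Scarce slots: the clock.} For $u\preceq w$, let $A_u$ be the total hazard of the proposals that other groups make in $\Sl_j(u,w)$. If our proposal is retained, then just before it is processed, the counter is at most
\[
\bar C\ =\ \max_{u\preceq w}\,(\ell_{uj}+A_u)\ \ge\ \ell_{wj}.
\]
To see this, take the last node $u\preceq w$ that was entered with $C_j=\ell_{uj}$; the root is one such node. From then on, the counter has grown only through retained proposals. Among nodes with the same entry level, the topmost has the largest $A_u$. So the maximum can be restricted to a fixed set $V$ of at most $M$ nodes.

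The right side of~\eqref{c:haz} is at most $M$, so every slot in $\Sl_j(u,w)$ has reserve at most $M$. An applicant $i'$ eligible for such a slot has $\hat\lambda_{i'j}\le M+\theta$, and then $\lambda_{i'j}\le\hat\lambda_{i'j}+\frac1n$ by~\eqref{eq:hat}. A path carries at most $n$ proposals, and a slot with positive reserve carries at most one. Together with~\eqref{c:haz}, this gives
\[
A_u\ \le\ \ell_{wj}-\ell_{uj}+2+\Delta_u,\qquad\text{where}\quad\Delta_u=\sum_{\sigma'\in\Sl_j(u,w)}\sum_{i'\notin\Gamma}e_{i'\sigma'}(Z_{i'\sigma'}-z_{i'\sigma'}).
\]
The variable $\Delta_u$ is a centered sum of independent terms, one per group. Before centering, each term lies in $[0,\theta]$, and their total mean is at most $M$ by~\eqref{c:haz}. Hence $\Ex[\Delta_u^2]\le\theta M$, and
\[
\Ex[\bar C]-\ell_{wj}\ \le\ 2+\Big(\sum_{u\in V}\Ex[\Delta_u^2]\Big)^{1/2}\ \le\ 2+\sqrt{\theta M^2}\ =\ 3 .
\]
Our conditioning says only that $E_j\ge\ell_{wj}$ about this clock, and $\bar C$ is independent of it. By memorylessness and Jensen's inequality,
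\[
\Pr[E_j>\bar C]\ =\ \Ex\big[(1-\eps)^{\bar C-\ell_{wj}}\big]\ \ge\ (1-\eps)^3\ \ge\ 1-3\eps .
\]
A union bound with the retention step proves Lemma~\ref{lem:sent}. \qed

\section{Improved Guarantee for Heterogeneous Positions}\label{sec:general}

This section proves Theorem~\ref{thm:general}. It does not use the notation of Sections~\ref{sec:skeletons} and~\ref{sec:scheme}.

\paragraph{Outline.} Section~\ref{sec:relax} introduces our relaxation. Section~\ref{sec:mix} reduces the theorem to finding a policy that fills positions with sufficiently high probability. Section~\ref{sec:tools} collects the tools for building this policy, and Sections~\ref{sec:fill} and~\ref{sec:fillanalysis} construct and analyze it.

\subsection{The configuration relaxation}\label{sec:relax}

A \emph{list} is a sequence of at most $T$ distinct applicants. Its \emph{reach vector} for position $j$ assigns to each listed applicant the product of $1-p_{i'j}$ over her predecessors $i'$, and assigns $0$ to everyone else. Let $\mathcal P_j$ be the convex hull of these vectors, and consider
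\begin{equation}\label{eq:config}
\max\Big\{\sum_{i,j}r_{ij}x_{ij}\ :\ (x_{ij})_{i\in[n]}\in\mathcal P_j\text{ for all }j,\quad\sum_jx_{ij}\le1\text{ for all }i\Big\}.
\end{equation}
We need the following facts, proved in Appendix~\ref{app:config}.

\begin{lemma}\label{lem:config}
Program~\eqref{eq:config} has value at least $\opt$ and can be solved in polynomial time. Every feasible $x$ satisfies $\sum_ix_{ij}\le T$. Moreover, whenever $0\le q_i\le p_{ij}$ for all $i$,
\begin{equation}\label{eq:valid}
\sum_iq_ix_{ij}\ \le\ \max_{|S|\le T}\Big(1-\prod_{i\in S}(1-q_i)\Big).
\end{equation}
\end{lemma}

Fix an optimal $x$, and reset $x_{ij}=0$ wherever $p_{ij}=0$. This preserves its value and the inequalities of the lemma. For $S\subseteq[n]$, define
\[
m_j(S)=\sum_{i\in S}p_{ij}x_{ij}\le1,\qquad P_j(S)=\sum_{i\in S}p_{ij},\qquad Q_j(S)=\prod_{i\in S}(1-p_{ij}).
\]
For an integer $\tau\ge1$, a \emph{$\tau$-assignment} is a matrix $z$ with $0\le z\le x$ and $\sum_iz_{ij}\le\tau$ for all $j$.

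A \emph{top set} of $j$ is a set of the form $S_{jy}=\{i:v_{ij}>y\}$. The value of $x$ is $\sum_j\int_0^\infty m_j(S_{jy})\,dy$. The reward of a policy is the same expression with $m_j(S_{jy})$ replaced by the probability that $j$ hires from $S_{jy}$. It therefore suffices to hire from each top set $S$ with probability at least $0.636\cdot m_j(S)$.

\subsection{Combining two policies}\label{sec:mix}

The first policy is the list policy of \citet{EM24}. We use it in the following form, verified in Appendix~\ref{app:lists}.

\begin{lemma}\label{lem:lists}
Given a $\tau$-assignment $z$, one can construct in polynomial time a $\tau$-round policy that only uses pairs in the support of $z$. Under this policy, each position $j$ hires from each of its top sets $S$ with probability at least $1-\exp(-\sum_{i\in S}p_{ij}z_{ij})$.
\end{lemma}

The second policy has a better guarantee when $m_j(S)$ is close to $1$.

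\begin{lemma}\label{lem:fill}
There is a polynomial-time policy under which each position $j$ hires from each of its top sets $S$ with probability at least $m_j(S)-0.352$.
\end{lemma}

We run the first policy on $z=x$ with probability $0.755$, and the second policy otherwise. For $m=m_j(S)$, position $j$ then hires from $S$ with probability at least
\[
0.755\,(1-e^{-m})+0.245\,(m-0.352)^+ .
\]
This function is concave on $[0,0.352]$ and on $[0.352,1]$. It vanishes at $0$, exceeds $0.224>0.636\cdot0.352$ at $0.352$, and exceeds $0.636$ at $1$. So it is at least $0.636\,m$ on $[0,1]$, and Theorem~\ref{thm:general} follows.

\subsection{Three tools}\label{sec:tools}

The lemmas of this subsection are proved in Appendices~\ref{app:compress}--\ref{app:spare}.

\paragraph{Compressing the horizon.} For $\gamma\in(0,1)$ and $Q\in[0,1]$, let
\[
\psi_\gamma(Q)\ =\ \min_{0\le y\le12}\Big\{\gamma y+Q\Big(1-\frac y{12}\Big)^{12}\Big\}\ =\
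\begin{cases}Q&\text{if }Q\le\gamma,\\ \gamma\big(12-11(\gamma/Q)^{1/11}\big)&\text{if }Q\ge\gamma.\end{cases}
\]
This function measures how much of $x$ survives when a position has only a $\gamma$ fraction of the rounds and must avoid a given set of applicants.

\begin{lemma}\label{lem:compress}
Let $T\ge12$ and $\tau\ge\gamma T$. For any position $j$ and any $R\subseteq[n]$, one can compute in polynomial time numbers $0\le z_{ij}\le x_{ij}$ that vanish on $R$, sum to at most $\tau$, and satisfy
\[
\sum_{i\in S}p_{ij}z_{ij}\ \ge\ \psi_\gamma(Q_j(R))-(1-m_j(S))\qquad\text{for all }S\subseteq[n].
\]
\end{lemma}

\paragraph{Balanced lists.} The second tool produces lists whose total acceptance probability fluctuates by at most that of a single applicant.

\begin{lemma}\label{lem:balanced}
Given a $\tau$-assignment $z$, one can sample in polynomial time disjoint sets $\Lambda_1,\dots,\Lambda_k$, each of size at most $\tau$, with $\Pr[i\in\Lambda_j]=z_{ij}$. Moreover, for each $j$ there are constants $a_1,\dots,a_{\tau-1}\in[0,1]$ and a random variable $Z\in[0,1]$ such that
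\[
P_j(\Lambda_j)=Z+\sum_ba_b\qquad\text{and}\qquad Q_j(\Lambda_j)\le(1-Z)\prod_b(1-a_b).
\]
\end{lemma}

\paragraph{Sparing applicants.} Let $\alpha=1-\frac1e$ and $\beta=0.68$. The third tool lets a position go through its set while leaving each member a good chance of staying available.

\begin{lemma}\label{lem:spare}
Let $\Lambda_j$ be as in Lemma~\ref{lem:balanced}. Using its own random coins, position $j$ can make offers within $\Lambda_j$ so that, conditional on all the sets,
\begin{enumerate}
\item each member of $\Lambda_j$ receives an offer with probability at most $\beta$, and
\item $j$ is filled with probability $f_j=\min\{1-Q_j(\Lambda_j),\ \beta P_j(\Lambda_j)\}$.
\end{enumerate}
If $j$ is not filled, it has approached either all of $\Lambda_j$ or nobody. The procedure takes polynomial time, and $\Ex[f_j]\ge\alpha\sum_ip_{ij}z_{ij}$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:fill}: Policy construction}\label{sec:fill}

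In the analysis, we fix a position $j$ and a top set $S$, and write $m=m_j([n])$ and $D=1-m_j(S)$.

\paragraph{The short-horizon regime: $T\le11$.} Apply Lemma~\ref{lem:balanced} to $x$ with $\tau=T$, and let each position go through its set in any order. The $T$ numbers $\Ex[Z],a_1,\dots,a_{T-1}$ sum to $m$. By the AM--GM inequality, $j$ is filled with probability at least
\[
1-\Big(1-\frac mT\Big)^T\ \ge\ m-\Big(1-\frac1T\Big)^T\ \ge\ m-\Big(\frac{10}{11}\Big)^{11}\ \ge\ m-0.352 .
\]
The first step holds because $m+(1-m/T)^T$ is non-decreasing on $[0,1]$. The probability of hiring outside $S$ is at most $m-m_j(S)$. Subtracting it proves the lemma in this regime.

\paragraph{The long-horizon regime: $T\ge12$.} Let $\tau_2=\lfloor T/6\rfloor$ and $\tau_1=T-\tau_2$. Then $\tau_1\ge\frac56T$. Also $\tau_2\ge\frac2{17}T$, since $T\le6\tau_2+5$ and $\tau_2\ge2$. The policy has two phases.
\begin{enumerate}
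\item \emph{The first $\tau_1$ rounds}: Apply Lemma~\ref{lem:compress} to each position with $\tau=\tau_1$, $\gamma=\frac56$, and $R=\emptyset$. Sample balanced sets from the resulting $\tau_1$-assignment. The positions then independently follow Lemma~\ref{lem:spare}.
\item \emph{The last $\tau_2$ rounds}: For each open position $j$, let $R_j$ be the set of applicants who rejected it. Apply Lemma~\ref{lem:compress} with $\tau=\tau_2$, $\gamma=\frac2{17}$, and $R=R_j$. Set to zero all entries of applicants who have already received an offer, and all entries of filled positions. Run the policy of Lemma~\ref{lem:lists} on the resulting $\tau_2$-assignment.
\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:fill}: Analysis}\label{sec:fillanalysis}

\paragraph{The first phase.} Let $\bar f=\Ex[f_j]$. Since $\psi_{5/6}(1)>0.984$, Lemmas~\ref{lem:compress} and~\ref{lem:spare} give
\begin{equation}\label{eq:fbar}
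\bar f\ \ge\ \alpha\,(0.984-(1-m))\ \ge\ 0.622-\beta(1-m).
\end{equation}
In this phase, applicant $i$ is offered $j$ with probability at most $\beta x_{ij}$. Hence $j$ hires from $S$ in the first phase with probability at least $\bar f-\beta(m-m_j(S))$.

\paragraph{The second phase.} Write $\psi=\psi_{2/17}$ and $g(Q)=1-e^{-\psi(Q)}$. Condition on all the sets, and on $j$ staying open with a given $R_j$. This fixes the vector $z$ that Lemma~\ref{lem:compress} returns for $j$ in the second phase. Its mass $\nu=\sum_{i\in S}p_{ij}z_{ij}$ is at least $\psi(Q_j(R_j))-D$.

Given the sets, different positions act independently in the first phase. So every applicant outside $R_j$ is still available with conditional probability at least $1-\beta$. The part $Y$ of $\nu$ that comes from available applicants thus lies in $[0,\nu]$ and has mean at least $(1-\beta)\nu$. By Lemma~\ref{lem:lists} and the concavity of $1-e^{-y}$, the conditional probability of hiring from $S$ is at least
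\begin{equation}\label{eq:second}
\Ex[1-e^{-Y}]\ \ge\ (1-\beta)(1-e^{-\nu})\ \ge\ (1-\beta)\big(g(Q_j(R_j))-D\big).
\end{equation}
The last step uses that $1-e^{-y}$ is increasing and $1$-Lipschitz for $y\ge0$. No independence between applicants is needed here.

\paragraph{Averaging over the first phase.} We claim that $\Psi(Q)=Q\,g(Q)$ is convex on $[0,1]$, with $0\le\Psi'\le1$. Indeed, for $\gamma=\frac2{17}$, the derivative $\psi'(Q)=\min\{1,(\gamma/Q)^{12/11}\}$ is continuous. It satisfies $Q\psi'\le\gamma$, and $Q\psi''\ge-\frac{12}{11}\psi'$ for $Q\ne\gamma$. Therefore,
\[
\Psi'=1-e^{-\psi}(1-Q\psi')\in[0,1]\qquad\text{and}\qquad\Psi''=e^{-\psi}\big(2\psi'+Q\psi''-Q(\psi')^2\big)\ge0 .
\]

Given the sets, let $s$ be the probability that $j$ makes any offer in the first phase, and let $Q=Q_j(\Lambda_j)$. Position $j$ stays open with $R_j=\Lambda_j$ with probability $sQ$, and with $R_j=\emptyset$ with probability $1-s$. These probabilities sum to $1-f_j$. By~\eqref{eq:second} and convexity, $j$ hires from $S$ in the second phase with probability at least
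\[
(1-\beta)\big(s\Psi(Q)+(1-s)\Psi(1)-D\big)\ \ge\ (1-\beta)\big(\Psi(1-f_j)-D\big).
\]
By Jensen's inequality, the expectation over the sets is at least $(1-\beta)(\Psi(1-\bar f)-D)$.

\paragraph{Putting it together.} The function $\Phi(f)=f+(1-\beta)\Psi(1-f)$ is increasing and $1$-Lipschitz. Adding the two phases and using~\eqref{eq:fbar}, we find that $j$ hires from $S$ with probability at least
\begin{align*}
\Phi(\bar f)-\beta(m-m_j(S))-(1-\beta)D\ &\ge\ \Phi(0.622)-\beta(1-m)-\beta(m-m_j(S))-(1-\beta)D\\
&=\ \Phi(0.622)-D .
\end{align*}
Finally, $\psi(0.378)>0.247$, so $g(0.378)>0.218$ and
\[
\Phi(0.622)\ >\ 0.622+0.32\cdot0.378\cdot0.218\ >\ 0.648 .
\]
Since $0.648-D=m_j(S)-0.352$, the lemma follows. \qed

\section{Hardness of Approximation}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by a reduction from 3CNF formulas in which every clause has three distinct variables and every variable occurs in exactly five clauses. \citet{F98} showed that, for some constant $\eta\in(0,1)$, it is NP-hard to distinguish satisfiable formulas of this kind from those in which at most a $1-\eta$ fraction of the clauses can be satisfied.

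\paragraph{Construction.} Take a formula with $\mu$ clauses and $\nu=3\mu/5$ variables. Let $T=2$ and $\rho=\eta/8$, where we may assume that $\eta$ is rational. There is one applicant for each of the $2\nu$ literals. Each variable and each clause has a position and a private applicant. The pairs $(p,v)$ are as follows.
\begin{itemize}
\item \emph{Variable positions}: $(1,3)$ for the private applicant, and $(\frac12,4)$ for the two literals of the variable.
\item \emph{Clause positions}: $(1-\rho,1)$ for the private applicant, and $(1,\frac12)$ for the three literals of the clause.
\end{itemize}
All other pairs are $(0,0)$. Let $V_0=\frac72\nu+(1-\rho)\mu$.

\paragraph{Completeness.} Fix a satisfying assignment, and one true literal in each clause. Each variable position approaches its false literal and then its private applicant, earning $\frac72$. Each clause position first approaches its private applicant. If rejected, it approaches its chosen literal, provided that all other clause positions containing this literal have been filled. There are at most four of these, so
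\[
\opt\ \ge\ V_0+\tfrac\rho2(1-4\rho)\mu\ =\ V_0+\tfrac\rho2\big(1-\tfrac\eta2\big)\mu .
\]

\paragraph{Soundness.} Suppose that at most $(1-\eta)\mu$ clauses can be satisfied, and consider a deterministic optimal policy. Call a variable \emph{decided} if its position approaches one of its two literals in round~1, and make that literal false. Assign the $d$ undecided variables arbitrarily.

The position of a decided variable earns at most $2+\frac12\cdot3=\frac72$, and that of an undecided variable earns at most $3$. A clause position earns at most $1-\rho+\frac\rho2$. If variable positions approach all three of its literals in round~1, it earns at most $1-\rho$. This is the case for every unsatisfied clause without undecided variables. Since $5\rho\le1$,
\[
\opt\ \le\ V_0-\tfrac d2+\tfrac\rho2\big((1-\eta)\mu+5d\big)\ \le\ V_0+\tfrac\rho2(1-\eta)\mu .
\]

\paragraph{Conclusion.} The two bounds differ by $\rho\eta\mu/4$, and no run earns more than $4\nu+\mu\le4\mu$. This proves the first claim, with $c=1-\rho\eta/32$. On a satisfiable formula, a $c$-approximate policy exceeds the soundness bound by at least $\rho\eta\mu/8$. A constant number of simulations detects this gap with probability at least $\frac23$, which proves the second claim. \qed

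\appendix

\section{Additional Proofs from Section~\ref{sec:skeletons}}

\subsection{Proof of Lemma~\ref{lem:halt}}\label{app:halt}

Replace rule~(a) by the rule that halts when $\min\{E_j,H_j\}\ge M-1$ for some $j\in J$. It fires no later than~(a), since $\ell_j\ge M$ implies $H_j\ge M-1$. So the replacement can only decrease the credit. Beyond the history, the new rule uses only the clocks of filled positions, which carry no information about unsent offers. It fires with probability at most $B(1-\eps)^{M-1}\le\eps$.

For an abundant type $a$, the sum of $p_{ia}-X_{ia}$ over its past offers is a martingale. Its final variance is the expected sum of $p_{ia}(1-p_{ia})$ over these offers. This is at most the expected number of type-$a$ hires, and hence at most $k_a$. By Doob's maximal inequality, the martingale ever exceeds $\eps k_a$ with probability at most $1/(\eps^2k_a)\le\eps/h$. So rule~(b) fires with probability at most $\eps$, and Observation~\ref{obs:halt} completes the proof. \qed

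\section{Additional Proofs from Section~\ref{sec:general}}

\subsection{Proof of Lemma~\ref{lem:config}}\label{app:config}

\paragraph{Upper bound.} Take a deterministic optimal policy, and let $x_{ij}$ be the probability that it offers $j$ to $i$. Then $\sum_jx_{ij}\le1$, and $x$ has value $\opt$. Fix $j$ and condition on the responses for all other positions. Consider the list of applicants who are offered $j$ when all offers for $j$ are rejected. The actual offers for $j$ follow this list up to the first acceptance, so their conditional probabilities form its reach vector. Averaging shows that $(x_{ij})_i\in\mathcal P_j$.

\paragraph{Solvability.} For rational polytopes whose vertices have polynomial encoding length, linear optimization and separation are polynomially equivalent \citep{GLS88}. It thus suffices to maximize $\sum_iw_ix_{ij}$ over $\mathcal P_j$.

Removing the last applicant with $w_i\le0$ from a list does not decrease its value, so all such applicants can be omitted. By exchanging neighbors, the others may be listed in non-decreasing order of $p_{ij}/w_i$. After indexing them in this order, the recursion
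\[
V(i,t)=\max\{V(i+1,t),\ w_i+(1-p_{ij})V(i+1,t-1)\}
\]
finds a best list, with $V=0$ when no applicants or rounds remain.

\paragraph{Inequalities.} Both inequalities are linear in $x$, so it suffices to check them for a list $i_1,\dots,i_t$. The first holds since $t\le T$. For the second,
\[
\sum_{b\le t}q_{i_b}\prod_{b'<b}(1-p_{i_{b'}j})\ \le\ \sum_{b\le t}q_{i_b}\prod_{b'<b}(1-q_{i_{b'}})\ =\ 1-\prod_{b\le t}(1-q_{i_b}),
\]
as required. \qed

\subsection{Proof of Lemma~\ref{lem:lists}}\label{app:lists}

The algorithm of \citet{GKPS06} rounds edge values $z\in[0,1]$ on a bipartite graph to a random edge set, in polynomial time. It preserves marginals and rounds every fractional degree up or down. Moreover, any edges that share a vertex are all absent with probability at most the product of their values $1-z$.

Applying it gives disjoint lists of length at most $\tau$, which we order by decreasing value. Position $j$ then hires from a top set $S$ exactly when its list contains some $i\in S$ with $X_{ij}=1$. Given the responses, this fails with probability at most $\prod_{i\in S}(1-X_{ij}z_{ij})$. The expectation of this product is $\prod_{i\in S}(1-p_{ij}z_{ij})\le\exp(-\sum_{i\in S}p_{ij}z_{ij})$. \qed

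\subsection{Proof of Lemma~\ref{lem:compress}}\label{app:compress}

We omit the index $j$. Let $z$ maximize $\sum_ip_iz_i$ subject to $0\le z\le x$, $z=0$ on $R$, and $\sum_iz_i\le\tau$. By linear programming duality, there is a $\mu\in[0,1]$ with
\[
\sum_ip_iz_i\ =\ \mu\tau+\sum_{i\notin R}(p_i-\mu)^+x_i\ =\ \mu\tau+m([n])-\sum_iq_ix_i .
\]
Here $q_i=p_i$ for $i\in R$, and $q_i=\min\{p_i,\mu\}$ otherwise. By~\eqref{eq:valid}, $\sum_iq_ix_i\le1-Q(R)(1-\mu)^T$. Writing $y=\mu T$, we obtain
\[
\sum_ip_i(x_i-z_i)\ \le\ 1-\Big(\gamma y+Q(R)\Big(1-\frac yT\Big)^T\Big)\ \le\ 1-\psi_\gamma(Q(R)).
\]
For $y\le12$, the last step uses $(1-y/T)^T\ge(1-y/12)^{12}$. For $y>12$, it uses $\psi_\gamma\le12\gamma$. Every term on the left is non-negative, so the bound also holds for the sum over any $S$. \qed

\subsection{Proof of Lemma~\ref{lem:balanced}}\label{app:balanced}

We use the construction of \citet{ST93}. For each position, add private dummy applicants with acceptance probability $0$ and $z$-value at most $1$, until its total $z$-mass is exactly $\tau$. Sort its applicants by decreasing $p_{ij}$, and cut the mass into $\tau$ consecutive bins of mass $1$.

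This is a fractional bipartite matching between applicants and bins that saturates every bin. Write it as a convex combination of polynomially many matchings, each of which saturates every bin, and sample one of them. Let $\Lambda_j$ consist of the real applicants matched to the bins of $j$. The sets have the required sizes and marginals.

Fix $j$. Let $Y_b$ be the acceptance probability of the applicant matched to bin $b$, and let $a_b$ be the smallest acceptance probability in that bin. Then $Y_b\ge a_b\ge Y_{b+1}$. Define $Z_1=Y_1$ and $Z_{b+1}=Z_b+Y_{b+1}-a_b$. By induction, $Y_b\le Z_b\le1$. Moreover,
\[
(1-a_b)(1-Z_{b+1})-(1-Z_b)(1-Y_{b+1})\ =\ (Z_b-a_b)(a_b-Y_{b+1})\ \ge\ 0 .
\]
Applying this for $b=1,\dots,\tau-1$ shows that $Z=Z_\tau$ has both required properties. \qed

\subsection{Proof of Lemma~\ref{lem:spare}}\label{app:spare}

We omit the index $j$. If $\Lambda$ is empty, the position makes no offers. Otherwise, all members of $\Lambda$ have $p_i>0$, and we let $\varphi=(1-Q(\Lambda))/P(\Lambda)$.

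\paragraph{A fair order.} The function $F(S)=1-Q(S)$ is submodular. Consider its base polytope
\[
\{y\ :\ y(S)\le F(S)\text{ for all }S\subseteq\Lambda,\ \ y(\Lambda)=F(\Lambda)\}.
\]
Its vertices are the vectors of marginal values of $F$ along orders of $\Lambda$ \citep{E70}. Any rational point in it can be written in polynomial time as a convex combination of such vertices \citep{GLS88}. The marginal value of $i$ in an order is $p_i$ times the probability that she is reached.

Adding $i$ to a non-empty set $S$ increases $F$ by $p_iQ(S)$, and $Q(S)\le F(S)/P(S)$. So the ratio $F(S)/P(S)$ does not increase as $S$ grows. It follows that $(\varphi p_i)_{i\in\Lambda}$ lies in the base polytope. Decomposing this point gives a random order that reaches every member with probability exactly $\varphi$.

The position follows this order with probability $\min\{1,\beta/\varphi\}$, and otherwise makes no offers. This gives properties 1 and~2. If the position is not filled, it has approached all of $\Lambda$ or nobody.

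\paragraph{The expected filling probability.} Let $A=\sum_ba_b$ and $\zeta=\Ex[Z]$, so that $A+\zeta=\sum_ip_iz_i\le1$. By Lemma~\ref{lem:balanced},
\[
f\ \ge\ \min\{1-e^{-A}(1-Z),\ \beta(A+Z)\}.
\]
The right side is concave in $Z$. Its values at $Z=0$ and $Z=1$ are
\[
F_0=\min\{1-e^{-A},\ \beta A\}\qquad\text{and}\qquad F_1=\min\{1,\ \beta(1+A)\}.
\]
It therefore suffices to prove $(1-\zeta)F_0+\zeta F_1\ge\alpha(A+\zeta)$ for $\zeta\in[0,1-A]$. Both sides are linear in $\zeta$, so we check the two endpoints.

At $\zeta=0$, we have $F_0\ge\alpha A$, because $A\le1$ and $\beta\ge\alpha$. At $\zeta=1-A$, we need $AF_0+(1-A)F_1\ge\alpha$.
\begin{itemize}
\item \emph{When $F_1<1$}: Here $A<\frac12$, so $1-e^{-A}\ge\frac34A$ and $F_0=\beta A$. The left side equals $\beta A^2+\beta(1-A^2)=\beta\ge\alpha$.
\item \emph{When $F_1=1$}: The left side is the smaller of $1-Ae^{-A}$ and $1-A+\beta A^2$. The first is at least $1-\frac1e$. The second is at least $1-\frac1{4\beta}$, which exceeds $\alpha$ because $4\beta=2.72>e$. \qed
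\end{itemize}

\end{document}
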